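# A short proof of the Ruzhansky–Turunen characterisation of pseudo-differential operators on the 3-sphere and on compact Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ruzhansky and Turunen characterised Hörmander's class $\Psi^m(\mathbb S^3)$ by estimates on a global matrix-valued symbol, including rapid off-diagonal decay. We prove their theorem, and its version for all compact Lie groups, by comparing the Euclidean and group Fourier transforms of the convolution kernel. The proof uses no commutator characterisation, symbolic calculus, boundedness theorem or Clebsch–Gordan formula. Its only analytic inputs are Plancherel's theorem and the Sobolev inequality on a ball.

## 1. Introduction

### Notation

Let $G$ be a compact Lie group of dimension $n\ge1$, with identity $e$ and normalised Haar measure. Let $Y_1,\dots,Y_n$ be left-invariant vector fields, orthonormal for a bi-invariant metric. Put $\mathcal L=\sum Y_j^2$ and $\partial_x^\beta=Y_1^{\beta_1}\cdots Y_n^{\beta_n}$. For an irreducible unitary representation $\xi$ of dimension $d_\xi$, write $\xi(Y)$ for the derived representation, and define $\langle\xi\rangle\geq 1$ and $\widehat v(\xi)$ by
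$$I-\sum_j\xi(Y_j)^2=\langle\xi\rangle^2I,\qquad \widehat v(\xi)=\int_Gv(y)\,\xi(y)^*\,dy .$$

Throughout, $m\in\mathbb R$ and $A:C^\infty(G)\to C^\infty(G)$ is continuous and linear. Write its Schwartz kernel as $K_A(x,z)=R_A(x,z^{-1}x)$. Then $R_A(x,\cdot)$ is a distribution depending smoothly on $x$, and the *symbol* of $A$ is
$$\sigma_A(x,\xi)=\widehat{R_A(x,\cdot)}(\xi)=\xi(x)^*(A\xi)(x).$$
Fix $q_1,\dots,q_r\in C^\infty(G)$ which vanish at $e$ and whose differentials span the complexified cotangent space there. The *difference operators* are $\triangle^\alpha\widehat v=\widehat{q^\alpha v}$.

Let $S^m$ be the set of smooth functions $a(x,\eta)$ on $\mathbb R^d\times\mathbb R^n$ satisfying $|\partial_\eta^\alpha\partial_x^\beta a|\le C_{\alpha\beta}\langle\eta\rangle^{m-|\alpha|}$, where $\langle\eta\rangle=(1+|\eta|^2)^{1/2}$. As usual, $A\in\Psi^m(G)$ means that $K_A$ is smooth off the diagonal and that, in every chart and for all cutoffs $\varphi,\psi$ supported in it, $\varphi A\psi=p(x,D)$ with $p\in S^m$.

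For $G=\mathbb S^3=\mathrm{SU}(2)$, the irreducible representations are $t^l$, $l\in\frac12\mathbb N_0$. We need only that, in the standard bases,
$$d_{t^l}=2l+1,\qquad\langle t^l\rangle^2=1+l(l+1),\qquad \mathrm i\,t^l(Y_3)=\operatorname{diag}(-l,\dots,l).\tag{1}$$
Here one takes $(q_+,q_-,q_0)=(y_{21},\,y_{12},\,y_{11}-y_{22})$. For $u\in G$, let $A_uf(x)=A\big(f(\cdot\,u)\big)(xu^{-1})$.

### The results

**Theorem 1** (Ruzhansky–Turunen [RT, Theorem 1.1]). *We have $A\in\Psi^m(\mathbb S^3)$ if and only if $K_A$ is smooth off the diagonal and, for all $\alpha,\beta$ and $N\ge 0$,*
$$\big|\triangle^\alpha\partial_x^\beta\sigma_{A_u}(x,t^l)_{ij}\big|\le C_{\alpha\beta N}\,(1+|i-j|)^{-N}(1+l)^{m-|\alpha|}\tag{2}$$
*uniformly in $x,u,l,i,j$.*

The argument works on every compact Lie group, so we give it in that generality.

**Theorem 2.** *Suppose that $K_A$ is smooth off the diagonal. The following are equivalent.*

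*(a) $A\in\Psi^m(G)$.*

*(b) For all $\alpha,\beta$, uniformly in $x$ and $\xi$,*
$$\|\triangle^\alpha\partial_x^\beta\sigma_A(x,\xi)\|_{op}\le C_{\alpha\beta}\langle\xi\rangle^{m-|\alpha|}.$$

*(c) For all $\alpha,\beta$, uniformly in $x$ and $\lambda\ge1$,*
$$\sum_{\lambda\le\langle\xi\rangle<2\lambda}d_\xi\,\|\triangle^\alpha\partial_x^\beta\sigma_A(x,\xi)\|_{HS}^2\le C_{\alpha\beta}\,\lambda^{2(m-|\alpha|)+n}.$$

The remaining characterisations in [RT], by the recursively defined classes $\Sigma^m(G)$, follow in a few lines (Section 6).

### Earlier proofs

The original proof [RT] rests on the Beals-type characterisation of $\Psi^m$ by iterated commutators [B]. It also needs an $L^2$-boundedness theorem and an asymptotic composition formula for matrix symbols. It reaches (2) through the classes $\Sigma^m$ and long computations with explicit formulae for the differences on $\mathrm{SU}(2)$.

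Ruzhansky, Turunen and Wirth [RTW, Theorem 2.2] proved (a)⇔(b). Theirs is the shortest earlier argument that I know. It takes (a)⇒(b) and the off-diagonal decay from the work of Ruzhansky and Turunen. For the converse it uses the commutator characterisation, the symbolic calculus and an asymptotic Leibniz rule.

Fischer [F1] gave a full treatment for connected $G$, including classes of type $(\rho,\delta)$, which are not considered here. She uses heat kernel and spectral multiplier estimates to build the calculus, and again concludes by a commutator characterisation.

### What is new

The contribution is the proof, which quotes no theorem about pseudo-differential operators, local or global. The local and the global symbol are two Fourier transforms of the same distribution $R_A(x,\cdot)$. An $L^1$ estimate passes from the first to the second (Lemma 2), and an $L^2$ estimate passes back (Lemma 3).

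The proof also shows that weaker hypotheses suffice. In Theorem 1, estimate (2) is needed only for $u=e$ and $N=1$. In general, the averaged condition (c) is enough. To my knowledge (c) is new as a characterisation of $\Psi^m(G)$. Related $L^2$ conditions occur in multiplier theorems [F2], and a differently normalised Hilbert–Schmidt condition on $\mathrm{SU}(2)$ is stated in [RTW, Theorem 2.6].

Several devices are borrowed, and each is proved where it is used. Lemma 1 is the classical Kuranishi change of variables [H1, §2.1]. The description of $\Psi^m(G)$ by convolution kernels goes back to Taylor [T]. The $L^1$ bound in Lemma 2 is the Bernstein–Carlson argument. Passing from dyadic $L^2$ bounds to symbol estimates follows Hörmander's treatment of conormal distributions [H2, §18.2]. The use of the vector field $Y-\widetilde Y$ comes from [RTW].

## 2. Elementary facts

Choose a small coordinate ball $U$ centred at $e$, with coordinates $y$. There $q(y)=Q(y)y$ for a smooth $r\times n$ matrix $Q$ of rank $n$. Applying the left inverse $(Q^*Q)^{-1}Q^*$ gives
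$$y_i=\sum_jc_{ij}(y)\,q_j(y),\qquad c_{ij}\in C^\infty(U).\tag{3}$$
Fix $\chi\in C_c^\infty(U)$ equal to $1$ near $e$. We write $\mathcal F$ for the Euclidean Fourier transform in $y$, and $J$ for the smooth positive density of Haar measure in a chart.

**(F1)** Let $\widetilde Y$ be the right-invariant field that agrees with the left-invariant field $Y$ at $e$. Invariance of Haar measure gives
$$\widehat{Yv}(\xi)=\xi(Y)\,\widehat v(\xi),\qquad\widehat{\widetilde Yv}(\xi)=\widehat v(\xi)\,\xi(Y).$$

**(F2)** The matrices $\xi(Y_j)$ are skew-Hermitian, so $\|\xi(Y_j)\|_{op}\le\langle\xi\rangle$. Hence derivatives of order $p$ of $y\mapsto\xi(y)$ have operator norm $O(\langle\xi\rangle^p)$.

**(F3)** Let $\|v\|_{H^s(G)}^2=\sum_\xi d_\xi\langle\xi\rangle^{2s}\|\widehat v(\xi)\|_{HS}^2$. By Plancherel's theorem $H^0=L^2$, and by (F1),
$$\|v\|_{H^{s+1}}^2=\|v\|_{H^s}^2+\sum_j\|Y_jv\|_{H^s}^2.$$
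So for integers $s\ge0$ this is the usual Sobolev norm, and multiplication by $c\in C_c^\infty(U)$ is bounded from $H^s(G)$ to $H^s(\mathbb R^n)$ and from $H^s(\mathbb R^n)$ to $H^s(G)$. By duality the same holds for $-s$.

**(F4)** The Sobolev inequality on the unit ball of $\mathbb R^n$ gives, after rescaling,
$$|g(z)|^2\le C\sum_{|\gamma|\le n}\rho^{2|\gamma|-n}\int_{B(z,\rho)}|\partial^\gamma g|^2\qquad(\rho>0).$$

## 3. Kernels of order $m$

Let $k(x,y)$ be a distribution on an open set $\Omega\subset\mathbb R^d\times\mathbb R^n$. Write $k\in\mathcal K^m$ if $k$ is smooth where $y\ne0$ and, near each point $(x_0,0)\in\Omega$, equals $\mathcal F^{-1}a$ for some $a\in S^m$. Such a $k$ is a smooth family of distributions in $y$, with parameter $x$.

**Lemma 1.** *Let $k\in\mathcal K^m$ on $\Omega$. Let $(x,y)\mapsto(x,F(x,y))$ be a diffeomorphism $\Omega'\to\Omega$ such that $F(x,y)=0$ exactly when $y=0$. Then for every $c\in C_c^\infty(\Omega')$,*
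$$\mathcal F\big[c(x,y)\,k(x,F(x,y))\big]\in S^m .$$

*Proof.* If $c$ vanishes near $y=0$, the bracket is a test function and the claim is clear. By a partition of unity we may therefore assume that $c$ is supported so close to a point $(x_0,0)$ that we can take $k=\mathcal F^{-1}a$ and $F(x,y)=M(x,y)y$, with $M$ smooth and invertible. Put
$$b(x,y,\theta)=c(x,y)\,|\det M|^{-1}\,a\big(x,(M^{T})^{-1}\theta\big),\qquad B(x,\zeta,\theta)=\int e^{-\mathrm iy\cdot\zeta}\,b(x,y,\theta)\,dy.$$
By the chain rule, $b$ is a symbol of order $m$ in $\theta$, compactly supported in the parameters $(x,y)$. Integration by parts gives, for every $N$,
$$|\partial_\theta^\alpha\partial_x^\beta B|\le C_{\alpha\beta N}\langle\zeta\rangle^{-N}\langle\theta\rangle^{m-|\alpha|}.\tag{4}$$
The substitution $\theta=M^T\eta$ gives $c\,k(x,F)=(2\pi)^{-n}\int e^{\mathrm iy\cdot\theta}b\,d\theta$, and hence
$$\mathcal F[c\,k(x,F)](x,\eta)=(2\pi)^{-n}\int B(x,\zeta,\eta-\zeta)\,d\zeta .$$
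If $a$ has compact support in $\eta$, this is Fubini's theorem. The general case follows by cutting off $a$ and using dominated convergence. Now differentiate under the integral, and use (4) and $\langle\eta-\zeta\rangle^{\mu}\le C_\mu\langle\eta\rangle^\mu\langle\zeta\rangle^{|\mu|}$. ∎

In particular, $\mathcal K^m$ does not depend on the choice of coordinates. It therefore makes sense on $X\times G$ for any manifold $X$, with $e$ in the role of $0$. We record three consequences.

**(K1)** *The class $\mathcal K^m$ is preserved by smooth multipliers, by the changes of variables in Lemma 1, by $x$-derivatives, and by smooth substitutions $x=g(x')$.* The first two follow from Lemma 1, and the last two from the definition.

**(K2)** *A vector field in $y$ maps $\mathcal K^m$ to $\mathcal K^{m+1}$. Multiplication by a smooth function of $y$ vanishing at $e$ maps $\mathcal K^m$ to $\mathcal K^{m-1}$. Hence a vector field vanishing at $e$ preserves $\mathcal K^m$.* By (K1) it suffices to consider $\partial_{y_j}$ and $y_j$, which act on $a$ as $\mathrm i\eta_j$ and $\mathrm i\partial_{\eta_j}$.

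**(K3)** *We have $A\in\Psi^m(G)$ if and only if $R_A\in\mathcal K^m$.* Indeed, in a chart, $\varphi A\psi=p(x,D)$ means that
$$\varphi(x)\,(\psi J)(x-w)\,K_A(x,x-w)=(\mathcal F^{-1}p)(x,w).$$
So, by Lemma 1, $A\in\Psi^m(G)$ if and only if $K_A$ is smooth off the diagonal and $K_A(x,x-w)\in\mathcal K^m$ in every chart. Near the diagonal $z=x$, the variables $w=x-z$ and $y=z^{-1}x$ are related by a change of variables as in Lemma 1.

## 4. Comparing the two Fourier transforms

**Lemma 2** (from $\mathbb R^n$ to $G$). *If $X$ is compact and $k\in\mathcal K^m$ on $X\times G$, then*
$$\|\widehat{k(x,\cdot)}(\xi)\|_{op}\le C\langle\xi\rangle^m$$
*uniformly in $x$ and $\xi$.*

*Proof.* Applying $1-\mathcal L$ in $y$ raises the order of $k$ by $2$ and multiplies its Fourier coefficients by $\langle\xi\rangle^2$. So we may assume $m\ge n$. The smooth function $(1-\chi^2)k$ has bounded Fourier coefficients, so it remains to estimate
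$$T=\int_{\mathbb R^n}(\chi Jk)\,(\chi\xi^*)\,dy.$$
By Lemma 1 and compactness, $a=\mathcal F(\chi Jk)$ satisfies the symbol estimates of order $m$ uniformly in $x$.

Put $\lambda=\langle\xi\rangle$, fix an integer $N$ with $2N\ge m+n$, and set
$$b(\eta)=a(x,\lambda\eta)\,\langle\eta\rangle^{-2N}.$$
For $|\alpha|\le n\le m$ we have $\lambda^{|\alpha|}\langle\lambda\eta\rangle^{m-|\alpha|}\le\lambda^m\langle\eta\rangle^m$. Hence $|\partial^\alpha b|\le C\lambda^m\langle\eta\rangle^{-n}$ for $|\alpha|\le n$. By Cauchy–Schwarz and Plancherel,
$$\|\mathcal F^{-1}b\|_{L^1}\le C\|\langle y\rangle^n\mathcal F^{-1}b\|_{L^2}\le C\|b\|_{H^n}\le C\lambda^m .$$
The function $h=\mathcal F^{-1}[b(\cdot/\lambda)]$ has the same $L^1$ norm, and $\chi Jk=(1-\lambda^{-2}\nabla_y^2)^Nh$. Therefore
$$T=\int h(y)\,(1-\lambda^{-2}\nabla_y^2)^N(\chi\xi^*)(y)\,dy .$$
By (F2), the matrix factor is bounded in operator norm, uniformly in $y$ and $\xi$. Thus $\|T\|_{op}\le C\lambda^m$. ∎

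**Lemma 3** (from $G$ to $\mathbb R^n$). *Let $\kappa\in\mathbb R$ and $c\in C_c^\infty(U)$. Suppose that $v\in\mathcal D'(G)$ satisfies*
$$\sum_{\lambda\le\langle\xi\rangle<2\lambda}d_\xi\|\widehat v(\xi)\|_{HS}^2\le\lambda^\kappa\qquad\text{for all }\lambda\ge1 .$$
*Then, with $C$ independent of $v$,*
$$\int_{\lambda/2\le\langle\eta\rangle\le2\lambda}|\mathcal F(cv)|^2\,d\eta\le C\lambda^\kappa\qquad\text{for all }\lambda\ge1 .$$

*Proof.* Fix an integer $s>|\kappa|/2$. Split the Fourier series of $v$ as $v_1+v_2$, where $v_1$ contains the terms with $\langle\xi\rangle<\lambda$. Summing geometric series over dyadic blocks gives
$$\|v_1\|_{H^s(G)}^2\le C\lambda^{\kappa+2s},\qquad\|v_2\|_{H^{-s}(G)}^2\le C\lambda^{\kappa-2s}.$$
The integral in question is at most
$$C\lambda^{-2s}\|cv_1\|_{H^s(\mathbb R^n)}^2+C\lambda^{2s}\|cv_2\|_{H^{-s}(\mathbb R^n)}^2,$$
which is at most $C\lambda^\kappa$ by (F3). ∎

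## 5. Proofs of the theorems

### Proof of Theorem 2

**(a)⇒(b).** By (K1)–(K3), $q^\alpha\partial_x^\beta R_A\in\mathcal K^{m-|\alpha|}$. Apply Lemma 2.

**(b)⇒(c).** Use $\|\cdot\|_{HS}^2\le d_\xi\|\cdot\|_{op}^2$ and Weyl's bound $\sum_{\langle\xi\rangle<2\lambda}d_\xi^2\le C\lambda^n$.

To verify that bound, take any finite set of such $\xi$, and put $E=\sum d_\xi\operatorname{Tr}\xi$ and $D=\sum d_\xi^2$. Then $E(e)=D$ and $\|E\|_{H^s}^2\le(2\lambda)^{2s}D$ for $s\ge0$. Applying (F4) at $e$, with $\rho$ a small fixed multiple of $1/\lambda$, gives $D^2\le C\lambda^nD$.

**(c)⇒(a).** Let $a=\mathcal F(\chi R_A)$, a smooth function of $(x,\eta)$. By (3),
$$\partial_\eta^\alpha\partial_x^\beta a=\mathcal F\big((-\mathrm iy)^\alpha\chi\,\partial_x^\beta R_A\big)=\sum_{|\nu|=|\alpha|}\mathcal F\big(c_{\alpha\nu}\,q^\nu\partial_x^\beta R_A\big),\qquad c_{\alpha\nu}\in C_c^\infty(U).$$
So (c) and Lemma 3 give, for all $\alpha,\beta$ and uniformly in $x$ and $\lambda\ge1$,
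$$\int_{\lambda/2\le\langle\eta\rangle\le2\lambda}|\partial_\eta^\alpha\partial_x^\beta a|^2\,d\eta\le C\lambda^{2(m-|\alpha|)+n}.$$
Given $\eta_0$, take $\lambda=\langle\eta_0\rangle$. The ball $B(\eta_0,\lambda/2)$ lies in the domain of integration, so (F4) yields
$$|\partial_\eta^\alpha\partial_x^\beta a(x,\eta_0)|^2\le C\sum_{|\gamma|\le n}\lambda^{2|\gamma|-n}\,\lambda^{2(m-|\alpha|-|\gamma|)+n}\le C\langle\eta_0\rangle^{2(m-|\alpha|)}.$$
Thus $a$ is a symbol of order $m$. Now $R_A=\mathcal F^{-1}a$ near $y=e$, and $R_A$ is smooth for $y\neq e$ by hypothesis. Hence $R_A\in\mathcal K^m$, and (K3) gives (a). ∎

### Proof of Theorem 1

**Sufficiency.** Take $u=e$ and $N=1$ in (2), square, and sum over $i,j$. Since $\sum_{p\in\mathbb Z}(1+|p|)^{-2}<\infty$,
$$\|\triangle^\alpha\partial_x^\beta\sigma_A(x,t^l)\|_{HS}^2\le C(2l+1)(1+l)^{2(m-|\alpha|)}.$$
By (1), the block $\lambda\le\langle t^l\rangle<2\lambda$ contains $O(\lambda)$ values of $l$, each with $1+l$ comparable to $\lambda$. So (c) holds with $n=3$, and $A\in\Psi^m(\mathbb S^3)$.

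**Necessity.** Let $A\in\Psi^m(\mathbb S^3)$. Its kernel is smooth off the diagonal by definition. Since $K_{A_u}(x,z)=K_A(xu^{-1},zu^{-1})$, we have
$$R_{A_u}(x,y)=R_A(xu^{-1},uyu^{-1}).$$
By (K3) and (K1), this belongs to $\mathcal K^m$, with the pair $(x,u)$ as parameter in the compact manifold $X=G\times G$.

The vector field $V=Y_3-\widetilde Y_3$, acting in $y$, vanishes at $e$. By (K1) and (K2),
$$V^N\big(q^\alpha\partial_x^\beta R_{A_u}\big)\in\mathcal K^{m-|\alpha|}\qquad\text{for every }N\in\mathbb N_0 .$$
By (F1) and (1), $\widehat{Vv}(t^l)_{ij}=-\mathrm i\,(i-j)\,\widehat v(t^l)_{ij}$. A matrix entry is bounded by the operator norm, so Lemma 2 gives
$$|i-j|^N\,\big|\triangle^\alpha\partial_x^\beta\sigma_{A_u}(x,t^l)_{ij}\big|\le C_{\alpha\beta N}(1+l)^{m-|\alpha|}$$
uniformly in $x,u,l,i,j$. Combining this with the case $N=0$ proves (2). ∎

## 6. Complements

### The recursive classes

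Let $\Sigma_0^m(G)$ consist of the symbols that satisfy (b) and whose kernels are smooth off the diagonal. Following [RT], put $\sigma\in\Sigma_{p+1}^m$ if
$$\sigma\in\Sigma_p^m,\qquad[\xi(Y_j),\sigma]\in\Sigma_p^m,\qquad(\triangle^\gamma\sigma)\,\xi(Y_j)\in\Sigma_p^{m+1-|\gamma|}$$
for all $j$ and all $|\gamma|>0$. Let $\Sigma^m=\bigcap_p\Sigma_p^m$.

**Corollary** ([RT, Theorems 9.2 and 10.4]). *We have $A\in\Psi^m(G)$ if and only if $\sigma_A\in\Sigma^m(G)$. In particular, $\Sigma^m(\mathrm{SU}(2))$ is the symbol class of Theorem 1.*

*Proof.* By Theorem 2 and (K3), $\Sigma_0^m$ consists exactly of the symbols $\sigma=\widehat k$ with $k\in\mathcal K^m$ on $G\times G$. By (F1), the two operations above send $k$ to $(Y_j-\widetilde Y_j)k$ and $\widetilde Y_j(q^\gamma k)$. By (K2), these lie in $\mathcal K^m$ and $\mathcal K^{m+1-|\gamma|}$ respectively. Induction on $p$ gives $\Sigma_p^m=\Sigma_0^m$ for all $p$ and $m$. ∎

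### The smoothness hypothesis

If $e$ is the only common zero of the $q_j$, smoothness off the diagonal follows from (c). Indeed, for $p>m+s+n/2$, condition (c) bounds every $q_j^p\partial_x^\beta R_A(x,\cdot)$ in $H^s(G)$, uniformly in $x$. So $q_j^pR_A\in H^s(G\times G)$. As $s\in\mathbb N$ is arbitrary, $R_A$ is smooth wherever $q_j(y)\ne0$.

On $\mathrm{SU}(2)$ the functions $q_\pm,q_0$ also vanish at $-e$, and the hypothesis is needed. We have used it as stated for [RT, Theorem 1.1], that is, as smoothness in both variables jointly. Later in [RT] it is written as $\operatorname{sing\,supp}R_A(x,\cdot)\subset\{e\}$. This must also be read jointly, as the following example shows.

Let $\phi\ge0$ be smooth on $\mathrm{SU}(2)$ and vanish only at $e$. Put $\varepsilon(x)=\exp(-1/\phi(x))$, with $\varepsilon(e)=0$, and $a=\varepsilon\exp(-\varepsilon^2|\eta|^2)$. Then $\partial_\eta^\alpha\partial_x^\beta a=O(\varepsilon\phi^{-2|\beta|}\langle\eta\rangle^{-|\alpha|})$, so
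$$k=\chi\,\mathcal F^{-1}a=(4\pi)^{-3/2}\chi(y)\,\varepsilon^{-2}\exp\big(-|y|^2/4\varepsilon^2\big),\qquad k(e,\cdot)=0,$$
belongs to $\mathcal K^0$. Define $A$ by $R_A(x,y)=k(x,(-e)y)$. Multiplication by the central element $-e$ changes $q^\alpha$ and $t^l$ only by signs, so (2) holds with $m=0$. Each $R_A(x,\cdot)$ is smooth. But $R_A$ is unbounded near $(e,-e)$, so $A\notin\Psi^0(\mathbb S^3)$.

## References

Theorem numbers in [RT] and [RTW] refer to the arXiv versions.

[B] R. Beals, *Characterization of pseudodifferential operators and applications*, Duke Math. J. 44 (1977), 45–57.

[F1] V. Fischer, *Intrinsic pseudo-differential calculi on any compact Lie group*, J. Funct. Anal. 268 (2015), 3404–3477; arXiv:1410.1444.

[F2] V. Fischer, *Differential structure on the dual of a compact Lie group*, arXiv:1610.06348.

[H1] L. Hörmander, *Fourier integral operators. I*, Acta Math. 127 (1971), 79–183.

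[H2] L. Hörmander, *The Analysis of Linear Partial Differential Operators III*, Springer, 1985.

[RT] M. Ruzhansky and V. Turunen, *Global quantization of pseudo-differential operators on compact Lie groups, SU(2) and 3-sphere*, arXiv:0812.3961.

[RTW] M. Ruzhansky, V. Turunen and J. Wirth, *Hörmander class of pseudo-differential operators on compact Lie groups and global hypoellipticity*, J. Fourier Anal. Appl. 20 (2014), 476–499; arXiv:1004.4396.

[T] M. E. Taylor, *Noncommutative microlocal analysis. I*, Mem. Amer. Math. Soc. 52 (1984), no. 313.
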